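\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\inte}{\mathrm{int}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The inverse problem for harmonic forms]{A short proof that harmonic forms determine a real-analytic manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupchyk, Lassas and Uhlmann proved that a real-analytic Riemannian manifold with boundary is determined by the Cauchy data of harmonic $k$-forms on an open subset of the boundary, if either the dimension is $n\ge 3$, or $n=2$ and $k=1$. We give a short proof which covers the compact, the two-dimensional and the complete non-compact cases at once. One energy integral yields the metric near the boundary, and the exponential map continues the resulting isometry. Neither Green's forms, nor embeddings into function spaces, nor pseudodifferential operators are used. The curvature assumptions of the non-compact case turn out to be unnecessary.
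\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is concerned with the recovery of a real-analytic Riemannian manifold, including its topology, from measurements of harmonic differential forms on a piece of its boundary. Our aim is a short and self-contained proof of the uniqueness theorems of Krupchyk, Lassas and Uhlmann \cite{KLU}.

For functions, this is the geometric form of Calder\'on's problem in electrical impedance tomography. In dimension $n\ge3$, Lee and Uhlmann \cite{LeeU} found the Taylor series of the metric at the boundary from the full symbol of the Dirichlet-to-Neumann map. They recovered analytic metrics by continuing local isometries, under topological and convexity assumptions. These assumptions were removed in \cite{LU}, and complete manifolds were treated in \cite{LTU}, by means of Green's functions. Lassas, Liimatainen and Salo \cite{LLS} gave another proof in the compact case, based on the Poisson embedding and harmonic coordinates; see \cite{CJLT,CLLT} for extensions. A recent preprint \cite{OAI} announces uniqueness in the scalar problem for smooth compact manifolds.

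For $k$-forms, the symbol was analysed by Joshi and Lionheart \cite{JL} when $n\ge 3$, and in \cite{KLU} when $n=2$. The global argument of \cite{KLU} follows \cite{LTU}. It enlarges the manifold, embeds it into a Sobolev space by its Green's forms, and compares the images. Recently Jin and Wang \cite{JW} obtained the compact case from a smaller set of data, for $1\le k\le n-2$ and $n\ne 2k+2$, using a symbol recursion and an embedding by projection kernels.

The proof below has two steps. In the first, we compute the energy pairing of two oscillating approximate solutions, one for each metric. This replaces the symbol calculations of \cite{JL,KLU}, and treats all dimensions, degrees and normal derivatives by one formula. The method is that of boundary determination for conductivities \cite{KV,Al,NT,KY}. Comparing the first unequal Taylor coefficients, and the special role of the dimension $n=2k+2$, are also features of \cite{JL,JW}.

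In the second step we continue the local isometry by the exponential map, in the classical manner of Myers \cite{My}, also used in \cite{LeeU}. Such a continuation could be multivalued, or could run into the boundary. Both possibilities are excluded by continuing the harmonic forms along with the isometry, because they separate points. Identifying points through the values of solutions is the idea of \cite{LLS}. The separation is proved by the duality argument of Lax and Malgrange \cite{Lax,Mal}, and the device of moving the data away from a given boundary point appears also in \cite{CLLT}. The gain from combining the two ideas is that the continued map is an isometry from the outset. No embedding, no coordinates made of solutions, no recovery of the metric from solutions, and no compactness are then needed.

The rest of this section fixes the notation and states the theorem. Section~\ref{sec_harm} contains three lemmas on harmonic forms. The two steps are carried out in Sections~\ref{sec_bdry} and~\ref{sec_global}.

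\subsection{Notation}
Throughout, $(M,g)$ is a connected, oriented, complete, real-analytic Riemannian manifold of dimension $n\ge2$, compact or not. Its boundary is non-empty, compact and real-analytic, and $g$ is real-analytic up to the boundary. Forms are complex valued, and $C_0^\infty(M)$ denotes the compactly supported $k$-forms which are smooth up to the boundary.

Let $\Delta=d\delta+\delta d$. With $i:\p M\to M$ the inclusion, put $\bt u=i^*u$ and $\bn u=i^*(*u)$. The \emph{Dirichlet data} of $u$ are $(\bt u,\bn u)$; they vanish at a point exactly when $u$ does. The \emph{Cauchy data} are $(\bt u,\bn u,\bn du,\bt\delta u)$. Set
\[
\D(u,v)=(du,dv)_{L^2}+(\delta u,\delta v)_{L^2}.
\]
If $u,v$ are smooth and one of them has compact support, Stokes' formula gives
\begin{equation}\label{green}
\D(u,v)=(\Delta u,v)_{L^2}+\int_{\p M}\big(\bt\bar v\wedge\bn du-\bt\delta u\wedge\bn\bar v\big).
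\end{equation}
Let $\Delta_F$ be the Friedrichs extension of $\Delta$ from $C_0^\infty(M^\inte)$, and $\K$ its form domain. Elements of $C_0^\infty(M)$ with zero Dirichlet data lie in the domain of $\Delta_F$.

The principal symbol of $\Delta$ is $|\xi|^2I$. We use the following standard facts, and none of the results on inverse problems quoted above.
\begin{itemize}
\item If $\Delta_Fu$ is smooth up to the boundary, then so is $u$, its Dirichlet data vanish, and the local elliptic estimates hold. If $M$ is compact, the spectrum of $\Delta_F$ is discrete. See \cite[Chapter 5]{Tay}.
\item On a real-analytic Riemannian manifold without boundary, distribution solutions of $\Delta u=0$ are real-analytic \cite{MN}.
\item Closed bounded subsets of $M$ are compact, and any two points are joined by a shortest curve \cite[Section 2.5]{BBI}.
\end{itemize}

\subsection{The main result}
We assume that
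\begin{equation}\label{spec}
0\notin\operatorname{spec}_{ess}(\Delta_F),
\end{equation}
which is automatic when $M$ is compact. Then $\Delta_F$ is invertible, by Lemma~\ref{lem_inv} below. Given smooth Dirichlet data $f=(f_\bt,f_\bn)$, choose any $v\in C_0^\infty(M)$ with these data and put
\begin{equation}\label{sol}
u^f=v-\Delta_F^{-1}\Delta v .
\end{equation}
This is a smooth square integrable solution of $\Delta u=0$ with Dirichlet data $f$, independent of the choice of $v$. For a non-empty open set $\Gamma\subset\p M$, we write $f\in C_0^\infty(\Gamma)$ if both components of $f$ have compact support in $\Gamma$, and define
\[
\Lambda^{(k)}_{g,\Gamma}f=(\bn du^f,\bt\delta u^f)|_\Gamma,\qquad f\in C_0^\infty(\Gamma).
\]

\begin{thm}\label{thm_main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be $n$-dimensional manifolds as above, satisfying \eqref{spec} on $k$-forms. Here $n\ge3$ and $0\le k\le n$, or else $n=2$ and $k=1$. Let $\Gamma$ be a non-empty open subset of both boundaries, identified by a real-analytic diffeomorphism. If
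\[
\Lambda^{(k)}_{g_1,\Gamma}=\Lambda^{(k)}_{g_2,\Gamma},
\]
then there is an isometry $J:M_1\to M_2$, real-analytic up to the boundary, which is the identity on $\Gamma$.
\end{thm}

This contains Theorems 1.2, 1.3 and 1.7 of \cite{KLU}, in the arXiv numbering. In the first two, the manifolds are compact and the hypothesis is the equality of the Cauchy data sets on $\Gamma$. As in the proof of \cite[Lemma 3.4]{KLU}, these sets are the graphs of $\Lambda^{(k)}_{g_j,\Gamma}$. Remark~\ref{rem_all} covers the other possible reading, without a support condition. The third theorem assumes \eqref{spec} together with curvature bounds, and defines $\Delta_F$ by the form $\D$ on $H^1$ forms with zero Dirichlet data. Since $C_0^\infty(M^\inte)$ is dense in that space, the operator is the same as ours. We need no curvature bounds.

\section{Harmonic forms with boundary values supported in $\Gamma$}\label{sec_harm}

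Near any boundary point, $M$ is one half of a coordinate ball $B$ to which $g$ extends real-analytically. Then $M^\inte\cup B$ is a connected real-analytic Riemannian manifold without boundary.

\begin{lem}\label{lem_ucp}
Let $u$ be a smooth solution of $\Delta u=0$ on a connected open set $W\subset M$. If its Cauchy data vanish on a non-empty open subset of $W\cap\p M$, then $u=0$.
\end{lem}

\begin{proof}
Take a small ball $B$ centred in that subset. By \eqref{green}, applied twice, the extension of $u$ by zero solves $\Delta u=0$ in $B$. It is therefore analytic, and so it vanishes in $B$. Since $u$ is analytic in $W\cap M^\inte$, it vanishes in $W$.
\end{proof}

\begin{lem}\label{lem_inv}
If \eqref{spec} holds, then $\Delta_F$ has a bounded inverse.
\end{lem}

\begin{proof}
Otherwise $\Delta_Fu=0$ for some $u\neq0$. Then $\D(u,u)=0$, so $du=\delta u=0$, and all the Cauchy data of $u$ vanish. This contradicts Lemma~\ref{lem_ucp}.
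\end{proof}

By \eqref{sol}, we have $\D(u^f,w)=0$ for $w\in\K$. Hence, for \emph{every} $v\in C_0^\infty(M)$ with Dirichlet data $f$, the energy of $u^f$ is
\begin{equation}\label{energy}
E(f):=\D(u^f,u^f)=\D(u^f,v)=\int_{\p M}\big(\bar f_\bt\wedge\bn du^f-\bt\delta u^f\wedge\bar f_\bn\big).
\end{equation}

\begin{lem}\label{lem_sep}
Let $\Gamma\subset\p M$ be open and non-empty, and let $p\ne q$ be interior points. Then there is $f\in C_0^\infty(\Gamma)$ with $u^f(p)\ne0$ and $u^f(q)=0$.
\end{lem}

\begin{proof}
We show that $f\mapsto(u^f(p),u^f(q))$ is onto. Let $T(u)$ be a linear functional of the pair $(u(p),u(q))$ which annihilates all $u^f$, $f\in C_0^\infty(\Gamma)$. We must prove that $T=0$. Take a ball $B$ with $B\cap\p M\subset\Gamma$, and put $\widetilde M=M^\inte\cup B$. By interior elliptic estimates,
\[
w(\psi)=T\big(\Delta_F^{-1}(\psi|_M)\big),\qquad\psi\in C_0^\infty(\widetilde M),
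\]
defines a distribution on $\widetilde M$. It vanishes on $B\setminus M$. The Dirichlet data $f$ of $\psi|_M$ belong to $C_0^\infty(\Gamma)$, so \eqref{sol} gives
\[
w(\Delta\psi)=T(\psi-u^f)=T(\psi).
\]
Thus $\Delta w=T$. It follows that $w$ is analytic on the connected set $\widetilde M\setminus\{p,q\}$, and therefore zero there. So $w$ is a finite combination of derivatives of Dirac masses. If $w\ne0$, then $\Delta w$ has order at least two, by ellipticity, whereas $T$ has order zero. Hence $w=0$ and $T=0$.
\end{proof}

\section{The metric near the boundary}\label{sec_bdry}

From now on the hypotheses of Theorem~\ref{thm_main} are in force, and an index $j=1,2$ refers to $(M_j,g_j)$.

The Hodge star is unitary, preserves $\D$ and commutes with $\Delta$. It interchanges $\bt u$ with $\bn u$, and $\bn du$ with $\bt\delta u$, up to signs depending only on $n$ and $k$. So the hypotheses for $k$ and for $n-k$ are equivalent. Replacing $k$ by $n-k$ when $k=n$ or $n=2k+2$, we may assume that
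\begin{equation}\label{degree}
k\le n-1,\qquad n\ne2k+2 .
\end{equation}
This is the only place where the cases $n=2$, $k=0,2$ have to be excluded.

Let $X\subset\Gamma$ be a small analytic coordinate ball about any given point. Boundary normal coordinates identify $V=X\times[0,\varepsilon)$ with an open subset of each $M_j$, and there
\[
g_j=dt^2+h_j(x,t),
\]
with $h_j$ an analytic family of metrics on $X$. By \eqref{energy}, $E_1=\sigma E_2$ on $C_0^\infty(X)$, where $\sigma=\pm1$ according as the two boundary orientations of $X$ agree or not. Now $E_j(f)>0$ for $0\ne f\in C_0^\infty(X)$, since otherwise the Cauchy data of $u_j^f$ would vanish on $X\setminus\supp f$, contrary to Lemma~\ref{lem_ucp}. Hence the orientations agree, and
\begin{equation}\label{equal}
E_1(f)=E_2(f),\qquad f\in C_0^\infty(X).
\end{equation}

\begin{prop}\label{prop_jet}
For every $m\ge0$ we have $h_1-h_2=O(t^m)$, locally uniformly in $X$.
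\end{prop}

\begin{proof}
The case $m=0$ is trivial. We assume the claim for $m$ and prove it for $m+1$. Fix $0\ne\xi\in\R^{n-1}$, a real $k$-form $a\ne0$ on $X$ with constant coefficients, and a real function $\chi\in C_0^\infty(X)$. Put
\[
S(h)=|\xi|_h\,|a|_h^2\,\sqrt{\det h},\qquad\kappa_j(x)=|\xi|_{h_j(x,0)}.
\]
We apply \eqref{equal} to $f=(e^{i\lambda x\cdot\xi}\chi a,\,0)$ and let $\lambda\to+\infty$.

\smallskip
\emph{Step 1. Approximate solutions.} Since the principal part of $\Delta_j$ is scalar,
\[
e^{-\lambda\varphi}\Delta_j(e^{\lambda\varphi}b)=-\lambda^2g_j(d\varphi,d\varphi)\,b+\lambda Lb+\Delta_jb .
\]
Here $g_j$ is extended bilinearly, and $L$ is the derivative along $-2\nabla\varphi$ plus a term of order zero. Let $N=m+1$. We solve, as formal power series in $t$, the eikonal equation
\[
g_j(d\varphi_j,d\varphi_j)=0,\qquad\varphi_j=ix\cdot\xi-t\kappa_j(x)+O(t^2),
\]
and the transport equations
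\[
Lb^{(0)}=0,\quad b^{(0)}|_{t=0}=\chi a;\qquad
Lb^{(l)}=-\Delta_jb^{(l-1)},\quad b^{(l)}|_{t=0}=0,\quad1\le l\le N .
\]
This is possible because in each equation the next Taylor coefficient enters with a non-zero multiple of $\kappa_j>0$ as its factor. The coefficients of $b^{(l)}$ are supported in $\supp\chi$. Truncate all the series at a high order. Let $b_j$ be $\sum_l\lambda^{-l}b^{(l)}$ times a cutoff in $t$, equal to $1$ near $t=0$, with support so small that $\operatorname{Re}\varphi_1,\operatorname{Re}\varphi_2\le-ct$ on $\supp b_j$ for some $c>0$. Then $b_j$ is bounded in $C^\infty$ for $\lambda\ge1$, it equals $\chi a$ at $t=0$, and $v_j=e^{\lambda\varphi_j}b_j$ satisfies
\[
|\Delta_jv_j|\le Ce^{-c\lambda t}(\lambda^2t^{N+2}+\lambda^{-N})=O(\lambda^{-N}).
\]

The forms $v_1,v_2$ are supported in a fixed compact subset of $V$, so both can be regarded as forms on either manifold. Since $a$ does not contain $dt$, both have Dirichlet data $f$ for either metric. By \eqref{sol}, the error $w_1=v_1-u_1^f=\Delta_F^{-1}\Delta_1v_1$ satisfies
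\[
\D_1(w_1,w_1)=(\Delta_1v_1,w_1)_{L^2}=O(\lambda^{-2N}),
\]
while $\D_1(v_2,v_2)=O(\lambda^2)$. So \eqref{energy} gives $\D_1(v_1,v_2)=E_1(f)+O(\lambda^{-m})$. In the same way $\D_2(v_2,v_1)=E_2(f)+O(\lambda^{-m})$. The energies are real and equal, whence
\begin{equation}\label{small}
\D_1(v_1,v_2)-\D_2(v_1,v_2)=O(\lambda^{-m}).
\end{equation}

\smallskip
\emph{Step 2. The leading term of \eqref{small}.} With $\iota$ denoting contraction,
\[
d(e^{\lambda\varphi}b)=e^{\lambda\varphi}(\lambda\,d\varphi\wedge b+db),\qquad
\delta(e^{\lambda\varphi}b)=e^{\lambda\varphi}(-\lambda\,\iota_{d\varphi}b+\delta b).
\]
Hence
\[
\D_j(v_1,v_2)=\int_Ve^{\lambda(\varphi_1+\bar\varphi_2)}(\lambda^2A_j+\lambda B_j)\,dx\,dt,
\]
where $B_j$ is bounded and, with Hermitian products and contractions taken in $g_j$,
\[
A_j=\big(\langle d\varphi_1\wedge b_1,d\varphi_2\wedge b_2\rangle+\langle\iota_{d\varphi_1}b_1,\iota_{d\varphi_2}b_2\rangle\big)\sqrt{\det h_j}.
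\]

Derivatives of $h_j$ enter $B_j$ only through $\delta b$, for $b=b_1,b_2$. In $\delta b=\pm{*d*}b$, the derivative $\p_t$ acts only on the components of $*b$ without $dt$. These come from the components of $b$ with $dt$, which are $O(t)$. So $\p_th_j$ is always accompanied by a factor $O(t)$, and the induction hypothesis gives
\[
B_1-B_2=O(t^m).
\]

The difference $A_1-A_2$ is multilinear in $d\varphi_1,d\bar\varphi_2,b_1,\bar b_2$, with coefficients which are $O(t^m)$. Modulo $O(t^{m+1})$, we may therefore replace $d\varphi_l$ and $b_l$ by their boundary values $i\xi-\kappa_l\,dt$ and $\chi a$. Write $\rho_j=|\xi|_{h_j}$ and $W_j=|a|^2_{h_j}\sqrt{\det h_j}$. Since $|\xi\wedge a|^2+|\iota_\xi a|^2=|\xi|^2|a|^2$, the replacement turns $A_j$ into $\chi^2(\kappa_1\kappa_2+\rho_j^2)W_j$. As $\kappa_j=\rho_j+O(t)$ and $W_1-W_2=O(t^m)$, we obtain, modulo $O(t^{m+1})$,
\begin{align*}
A_1-A_2&\equiv\chi^2\big((\rho_1\rho_2+\rho_1^2)W_1-(\rho_1\rho_2+\rho_2^2)W_2\big)\\
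&=\chi^2(\rho_1+\rho_2)\big(S(h_1)-S(h_2)\big)\equiv\chi^2(\kappa_1+\kappa_2)\,t^m\eta(x),
\end{align*}
where $\eta(x)$ is the coefficient of $t^m$ in $S(h_1)-S(h_2)$.

Finally, $\varphi_1+\bar\varphi_2=-t(\kappa_1+\kappa_2)+O(t^2)$. The substitution $t=s/\lambda$ and dominated convergence give
\[
\lim_{\lambda\to\infty}\lambda^{m-1}\big(\D_1(v_1,v_2)-\D_2(v_1,v_2)\big)
=m!\int_X\frac{\chi^2\,\eta}{(\kappa_1+\kappa_2)^m}\,dx .
\]
The limit is zero by \eqref{small}, and $\chi$ is arbitrary. Thus $\eta=0$, that is,
\begin{equation}\label{S}
S(h_1)-S(h_2)=O(t^{m+1})\qquad\text{for all }\xi\text{ and }a.
\end{equation}

\smallskip
\emph{Step 3. Linear algebra.} Fix $x\in X$. Choose covectors $\theta^1,\dots,\theta^{n-1}$, orthonormal for $h_1(x,0)$, and real numbers $s_i$, such that at $x$
\begin{alignat*}{2}
h_2&=\textstyle\sum_ie^{2s_i}(\theta^i)^2+O(t)&\qquad&\text{if }m=0,\\
h_2-h_1&=\textstyle2t^m\sum_is_i(\theta^i)^2+O(t^{m+1})&&\text{if }m\ge1.
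\end{alignat*}
Take $\xi=\theta^i$ and $a=\theta^1\wedge\dots\wedge\theta^k$, with $a=1$ if $k=0$. In both cases
\[
\log\frac{S(h_2)}{S(h_1)}=t^m\Big(\sum_{l=1}^{n-1}s_l-2\sum_{l=1}^ks_l-s_i\Big)+O(t^{m+1}).
\]
By \eqref{S}, the bracket vanishes for every $i$. So all the $s_i$ are equal to one number $s$, and $(n-2k-2)s=0$. By \eqref{degree}, $s=0$. This completes the induction.
\end{proof}

\begin{cor}\label{cor_local}
On $V$ we have $g_1=g_2$, and $u_1^f=u_2^f$ for all $f\in C_0^\infty(\Gamma)$.
\end{cor}

\begin{proof}
The metrics are analytic and have the same Taylor series at $t=0$, so they coincide. The orientations agree as well. Hence $u_1^f-u_2^f$ is harmonic in $V$ with zero Cauchy data on $X$, and Lemma~\ref{lem_ucp} applies.
\end{proof}

\section{Continuation of the isometry. Proof of Theorem \ref{thm_main}}\label{sec_global}

Call a local isometry $J$, from an open subset of $M_1^\inte$ into $M_2^\inte$, \emph{admissible} if $J^*u_2^f=u_1^f$ for all $f\in C_0^\infty(\Gamma)$. Such a map satisfies
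\begin{equation}\label{norms}
|u_2^f(J(p))|=|u_1^f(p)|,\qquad f\in C_0^\infty(\Gamma).
\end{equation}
By Lemma~\ref{lem_sep}, these equations determine the point $J(p)$. So any two admissible maps agree where both are defined, and their union is a largest admissible map $J:\Omega\to M_2^\inte$. The open set $\Omega$ is non-empty by Corollary~\ref{cor_local}.

\begin{lem}\label{lem_ball}
Let $p\in\Omega$, and suppose that $\exp_p$ maps $\{|v|<r\}$ diffeomorphically onto an open set $B_r\subset M_1^\inte$. Then $B_r\subset\Omega$.
\end{lem}

\begin{proof}
Let $q=J(p)$, and let $\rho$ be the smaller of $r$ and $\operatorname{dist}(q,\p M_2)$. Since $M_2$ is complete,
\[
\Psi=\exp_q\circ\,dJ_p\circ\exp_p^{-1}:B_\rho\to M_2^\inte
\]
is well defined. It is real-analytic, and it agrees with $J$ near $p$ because local isometries preserve geodesics. The identities $\Psi^*g_2=g_1$ and $\Psi^*u_2^f=u_1^f$ hold near $p$, and by analyticity they hold on $B_\rho$. Thus $\Psi$ is admissible and $B_\rho\subset\Omega$.

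Suppose that $\rho<r$. A shortest curve from $q$ to $\p M_2$ is a geodesic $\exp_q(s\,dJ_pv)$, $|v|=1$, which reaches a point $z\in\p M_2$ at $s=\rho$. The point $p'=\exp_p(\rho v)$ lies in $M_1^\inte$. Letting $s\to\rho$ in \eqref{norms}, we get
\[
|u_1^f(p')|=|u_2^f(z)|=0\qquad\text{for all }f\in C_0^\infty(\Gamma\setminus\{z\}).
\]
This contradicts Lemma~\ref{lem_sep} for $M_1$ and the set $\Gamma\setminus\{z\}$. Hence $\rho=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The radius $r$ in Lemma~\ref{lem_ball} can be chosen locally uniformly in $M_1^\inte$. So $\Omega$ is closed in the connected set $M_1^\inte$, and $\Omega=M_1^\inte$. Interchanging the manifolds gives an admissible map $J':M_2^\inte\to M_1^\inte$. By \eqref{norms} and Lemma~\ref{lem_sep}, both $J'\circ J$ and $J\circ J'$ are the identity. Thus $J$ is a real-analytic isometry between the interiors.

Each $M_j$ is the metric completion of its interior, so $J$ extends to a distance preserving bijection $M_1\to M_2$ which maps boundary to boundary. In the normal collars $\p M_j\times[0,\varepsilon)$ it therefore has the form $(z,t)\mapsto(J(z),t)$. Restricting to $t=\varepsilon/2$, we see that it is a real-analytic diffeomorphism up to the boundary. By Corollary~\ref{cor_local}, it is the identity on $\Gamma$.
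\end{proof}

\begin{rem}\label{rem_all}
For compact manifolds, one could understand by the Cauchy data set on $\Gamma$ the restrictions to $\Gamma$ of the Cauchy data of \emph{all} smooth harmonic forms. The theorem holds with this reading too. By Lemma~\ref{lem_ucp}, equality of these sets defines a linear bijection $u_1\mapsto u_2$ between the spaces of smooth harmonic forms. It is continuous in $C^\infty$ by the closed graph theorem. We use these pairs in place of $(u_1^f,u_2^f)$, and two points need a change.

First, let $f$ be as in Proposition~\ref{prop_jet}, and let $u_2$ correspond to $u_1^f$. The harmonic form $u_2-u_2^f$ has zero Dirichlet data on $\Gamma$, and its $L^2$ norm is $O(\lambda^{\mu})$ for some $\mu$. By local elliptic estimates, each of its derivatives is $O(\lambda^{\mu})$ on $\supp\chi$. Integration by parts in $x$ in \eqref{energy} gives $E_1(f)=\sigma E_2(f)+O(\lambda^{-\infty})$. The computation of Step 2, applied to each $\D_j$ separately, shows that $\lambda^{-1}E_j(f)\to\int\chi^2S(h_j(x,0))\,dx>0$ for $\chi\not\equiv0$. So $\sigma=1$, and \eqref{small} still holds.

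Second, suppose that $\rho<r$ in Lemma~\ref{lem_ball}, and extend $g_2$ analytically across $z$. The formula for $\Psi$ then defines an isometry from a neighbourhood of $p'$ onto a neighbourhood of $z$, and $(\Psi^{-1})^*u_1$ continues $u_2$ analytically across the boundary. Thus every smooth harmonic form on $M_2$ has analytic Dirichlet data near $z$. This is impossible, since these data can be prescribed arbitrarily.
\end{rem}

\end{document}
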